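\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Far}{\mathrm{Far}}
\newcommand{\Search}{\mathrm{Search}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}
\title{Exact Path-Reporting Distance Oracles with Almost Linear Size\\ and Sublinear Average Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em path-reporting distance oracle} (PRDO) preprocesses a graph so that a short path between two queried vertices can be found quickly. For undirected graphs, PRDOs of linear size are known, but the paths they return may be several times longer than the shortest ones. For exact distances in general sparse graphs, and for any finite stretch in sparse directed graphs, no oracle of almost linear size was known to be polynomially faster than a search of the whole graph, even on random queries.

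We give such oracles. For every $\epsilon>0$ there is a $\delta>0$ for which every directed graph with $m$ edges and polynomially bounded positive integer weights can be preprocessed, in time and space $O(m^{1+\epsilon})$, into the following two structures. The first is an exact PRDO. For every target, its query time is $O(m^{1-\delta})$ on average over the source, provided that the finite distances are at most $m^\delta$. The second makes no assumption on the distances. It answers every query in time $O(m^{1-\delta})$, and for every target it has stretch $1+m^{-\delta}$ for all but an $m^{-\delta}$ fraction of the sources. Under the $k$-Cycle Hypothesis, neither guarantee can hold for all pairs, even in unweighted acyclic graphs of constant depth.

Both oracles prune Dijkstra's algorithm using random landmarks, and they carry out the pruning test algebraically, in time polynomially smaller than the number of landmarks.
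\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Let $G=(V,E)$ be a directed or undirected graph with $n$ vertices, $m\ge n$ edges and positive weights, and let $d(u,v)$ be the distance from $u$ to $v$. A {\em distance oracle} has stretch $\alpha$ on the pair $(u,v)$ if its answer $\hat d(u,v)$ lies between $d(u,v)$ and $\alpha\cdot d(u,v)$. It is {\em exact} if $\alpha=1$ on all pairs, and it is {\em path-reporting} (a PRDO) if it also outputs a path of that weight. In a directed graph, an oracle with any finite stretch has to decide reachability.

The graph itself is an exact PRDO of linear size, with Dijkstra's algorithm as its query procedure. This paper asks whether slightly more space buys a polynomially faster query in {\em every} graph, without giving up on shortest paths.

\subsection{Distance Oracles with Almost Linear Size}

For undirected graphs, the PRDO of Thorup and Zwick \cite{TZ05} has stretch $2k-1$ and size $O(kn^{1+1/k})$. Elkin and Pettie \cite{EP16} reached size $O(n)$ with logarithmic stretch and a small polynomial query time, and Neiman and Shabat \cite{NS24} reached size $O(n)$ with polylogarithmic stretch and query time $O(\log\log n)$. After further progress by Elkin and Shabat \cite{ES23}, Chechik and Zhang \cite{CZ24} obtained stretch $O(k)$, size $O(n^{1+1/k})$ and query time $O(\log\log k)$.

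Large stretch is forced in these results because a dense graph does not fit in the allotted space. This reason does not apply to sparse graphs, which can be stored in full. Indeed, sparse undirected graphs have oracles with linear size, constant stretch and sublinear query time \cite{AGH11}. Stretch close to $1$, sometimes with an additive error, has been achieved with space slightly below quadratic \cite{PR13,BCC24}. All of these oracles make a detour through a nearby sampled vertex, so they do not give exact distances and do not apply to directed graphs.

In practice, exact shortest paths are found by searches that are guided by a small index, and these are usually evaluated on random query pairs. Provable speedups are known for restricted families, such as expanders \cite{AGJL23} and the families surveyed in \cite{BDG16}. That survey considers a provable improvement over Dijkstra's algorithm on general graphs to be unlikely.

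The closest earlier result is due to Eden, Indyk and Xu \cite[Theorem 1.10]{EIX22}, who analyzed the $A^*$ search with landmarks of Goldberg and Harrelson \cite{GH05}. Assuming unique shortest paths, they proved that with $k$ random landmarks a random query scans about $n/k$ vertices outside the shortest path, in any graph. However, handling one vertex requires looking at all $k$ landmarks. The resulting bound on the running time is $(n/k)\cdot k=n$, for every choice of $k$.

\subsubsection{Our Results}

In both theorems below, $G$ is a directed graph with positive integer weights bounded by $m^{O(1)}$. The source of a query is drawn from a distribution $\mu$ on $V$ that is known at preprocessing time, for example the uniform one. The target is arbitrary.

\begin{theorem}\label{thm:exact}
For every $\epsilon\in(0,1)$ there are a $\delta>0$ and a randomized algorithm that, given $G$ and $\mu$, constructs an exact PRDO in time and space $O(m^{1+\epsilon})$. Every query is answered correctly. With probability $1-O(m^{-2})$ over the construction, the query time $T(u,v)$ satisfies, for every $v\in V$,
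\[
\sum_{u\,:\;d(u,v)\le m^\delta\ \text{or}\ d(u,v)=\infty}\mu(u)\cdot T(u,v)=O(m^{1-\delta})~.
\]
\end{theorem}

In particular, the expected query time is $O(m^{1-\delta})$ in every unweighted graph whose finite distances are at most $m^\delta$. No expansion, degree or separator condition is needed.

The second theorem handles all distances. Its guarantee is of the kind called {\em stretch with slack} \cite{KSW09}.

\begin{theorem}\label{thm:approx}
For every $\epsilon\in(0,1)$ there are a $\delta>0$ and a randomized algorithm that, given $G$ and $\mu$, constructs in time and space $O(m^{1+\epsilon})$ an oracle with worst-case query time $O(m^{1-\delta})$. With probability $1-O(1/m)$ over the construction, for every $v\in V$ there is a set of sources of $\mu$-measure at least $1-m^{-\delta}$, each member $u$ of which satisfies
\[
d(u,v)\le\hat d(u,v)\le(1+m^{-\delta})\cdot d(u,v)~.
\]
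If, for such a $u$, some shortest path from $u$ to $v$ has at most $m^\delta$ edges, then the oracle also reports a path of weight at most $(1+m^{-\delta})\cdot d(u,v)$.
\end{theorem}

To the best of our knowledge, neither statement was known before, even for the reachability problem alone.

The averaging over sources is necessary under the $k$-Cycle Hypothesis \cite{LVW18,AHR19}. This hypothesis says that for every $\gamma>0$ there is a $k$ such that directed $k$-cycles cannot be detected in time $O(m^{2-\gamma})$. By color coding, detecting a $k$-cycle reduces to at most $n$ reachability queries in an unweighted acyclic graph with $k+1$ layers. Preprocessing time $O(m^{1+\epsilon})$ together with query time $O(m^{1-\delta})$ on all pairs would therefore refute it.

The results have two other limitations. The exponent is only $\delta=2^{-O(1/\epsilon)}$, so the oracles are not practical. Also, we do not obtain a sublinear bound for {\em exact} answers at finite distances above $m^\delta$. That case remains open.

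\subsection{Our Techniques}

To decide whether $d(u,v)\le\Delta$, call a landmark {\em far} if its distance to $v$ exceeds $\Delta$. A search from $u$ may discard a vertex $x$ whenever some far landmark is at least as close to $x$ as $u$ is. The symmetry argument of \cite{EIX22} shows that, for a random far source, about a $1/k$ fraction of the graph survives. In this form the test asks whether two sets of landmarks intersect, and both sets come from lists of $O(nk)$ sets that are known in advance. So we need to compute inner products of stored vectors in time polynomially below their dimension.

Alman and Vassilevska Williams \cite{AV26} recently showed that this is possible without storing all the products. For $N$ vectors of dimension $D\le N^{1/18}$, their structure has preprocessing time $O(N^2/D^{0.063})$ and query time $O(D^{0.437})$; see also \cite{KL26,Maj26}. Their result suggested our approach. It cannot be used directly, since we can afford only $N^{1+\epsilon}$ space.

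Our structure relies on aggregating several products into one, an idea from fast matrix multiplication \cite{Pan80,Sch81}. Suppose that the two indices are $(x_1,x_2)$ and $(y_1,y_2)$, and consider
\[
\big(a(x_1,x_2)+a'(x_1,y_2)\big)\cdot\big(b(y_1,y_2)+b'(y_1,x_2)\big)~.
\]
One multiplication gives $ab+a'b'$, together with two cross terms. In each cross term the two factors share an argument, so it belongs to a smaller instance of the problem. This works because $ab$ and $a'b'$ divide the four arguments in different ways. The terms of an inner product all divide them in the same way, and we change this by Reed--Muller local decoding \cite{BF90}. We then recurse on the cross terms. After constantly many levels the two factors share nearly all of their arguments, and all remaining products fit in almost linear space.

Finally, reporting exact paths requires unique shortest paths, while the number of possible values of $\Delta$ must stay very small. We obtain both from a version of the Isolation Lemma with geometrically distributed weights.

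\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and proves the isolation lemma. Section~\ref{sec:ip} constructs the inner product structure. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}, and Theorem~\ref{thm:approx} in Section~\ref{sec:approx}.

\section{Preliminaries}\label{sec:prelim}

We work in the word RAM with words of logarithmic length. For a graph with fewer edges than vertices, read $m$ as $n$. Hidden constants may depend on $\epsilon$, and $\tilde O$ hides factors polylogarithmic in $m$. We assume that $m$ is larger than a suitable constant and that $\mu$ can be sampled in time $\tilde O(1)$. The number of edges of a path $P$ is $|P|$, and its weight is $w(P)$. Running several procedures {\em in lock-step} means executing one step of each in turn.

\medskip\noindent{\bf Codes.}
If $8$ divides $c$, there is a set $\mathcal C\subseteq\{0,1\}^c$ of $2^{c/8}$ words, every two of which differ in at least $c/4$ positions. It can be found greedily, since a Hamming ball of radius $c/4$ has at most $2^{7c/8}$ points.

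\medskip\noindent{\bf Polynomials.}
Let $q$ be a prime and $\F=\F_q$. Since $\sum_{\tau\in\F}\tau^j=0$ for $0\le j\le q-2$, every polynomial $f$ of degree at most $q-2$ satisfies
\begin{equation}\label{eq:line}
f(0)=-\sum_{\tau\in\F\setminus\{0\}}f(\tau)~.
\end{equation}

\subsection{Isolating Small Sets}

The following variant of the Isolation Lemma \cite{MVV87} has a failure probability that depends on the size of the sets and not on the size of the universe. The injection in the proof is that of Ta-Shma \cite{Ta15}.

\begin{lemma}\label{lem:isolation}
Let $\mathcal P$ be a nonempty family of subsets of $E$, each of size at most $H$, none of which contains another. Choose values $\rho(e)$, $e\in E$, independently, with $\Pr[\rho(e)=j]=p(1-p)^j$ for $j=0,1,2,\dots$. With probability at least $1-pH$, a unique $P\in\mathcal P$ maximizes $\rho(P)=\sum_{e\in P}\rho(e)$.
\end{lemma}

\begin{proof}
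For every outcome $\rho$ fix a maximizer $P$, and let $\rho'$ be obtained by adding $1$ on each element of $P$. Every other $P'\in\mathcal P$ has $\rho'(P')=\rho(P')+|P\cap P'|<\rho(P)+|P|=\rho'(P)$. Hence $P$ is the unique maximizer for $\rho'$, and so $\rho'$ determines $\rho$. The probability of the outcome $\rho'$ is $(1-p)^{|P|}\ge1-pH$ times that of $\rho$. Summing over $\rho$ proves the lemma.
\end{proof}

\section{Inner Products in Almost Linear Space}\label{sec:ip}

An {\em $(N,d)$-instance} over $\F$ consists of two lists $A,B$, each of at most $N$ vectors in $\F^d$. A query specifies a position in each list and asks for the inner product of the two vectors. In this section we prove the following.

\begin{theorem}\label{thm:ip}
For every $\epsilon\in(0,1)$ there are a prime $q$ and a $\delta_0=2^{-O(1/\epsilon)}$ such that every $(N,d)$-instance over $\F_q$ can be preprocessed deterministically in time and space $O(N^{1+\epsilon}d)$, after which each query takes time $O(dN^{-\delta_0}+N^\epsilon)$.
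\end{theorem}

\subsection{A Single Step}

The next lemma replaces an instance by many shorter ones. With our eventual parameters, the total number of vectors will grow only slightly.

\begin{lemma}\label{lem:step}
Let $q$ be a fixed prime, $r=32\lceil\log_2q\rceil$, and let $b,g,h$ be positive integers with $rg(h-1)\le q-2$. Put
\[
c=rb~,\qquad\Lambda=gc~,\qquad U=q^{2c}\,2^{c/8}~.
\]
Given an $(N,d)$-instance in which $U$ divides $d$, one can construct in time $O(\Lambda q^{2\Lambda}U\cdot Nd)$ a table and at most $U^2q^{\Lambda/4}$ {\em child} instances, each with parameters $\big(\lceil N/h^\Lambda\rceil q^{3\Lambda/4},\,d/U\big)$. Each query can then be answered with at most $2^{c/4}U$ queries to the children and $O\big(\Lambda\cdot(2^{-c/16}d+2^{c/4}U)\big)$ additional time.
\end{lemma}

\begin{proof}
{\bf Encoding.}
Let $N'=\lceil N/h^\Lambda\rceil$. Pad the lists with zero vectors, and index each of them by pairs $(i,x)$ with $i\in[N']$ and $x\in\{0,\dots,h-1\}^\Lambda\subseteq\F^\Lambda$. Let $\mathcal C\subseteq\{0,1\}^c$ be the code from Section~\ref{sec:prelim}. Cut every vector into $U$ pieces of dimension $d/U$, and name the pieces by the triples $\pi=(\alpha,\beta,\sigma)\in\F^c\times\F^c\times\mathcal C$. Thus
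\[
\ip{A(i,x)}{B(j,y)}=\sum_\pi\ip{A_\pi(i,x)}{B_\pi(j,y)}~.
\]
By interpolation, extend each map $A_\pi(i,\cdot)$ and $B_\pi(j,\cdot)$ to a vector-valued polynomial on $\F^\Lambda$ of degree at most $h-1$ in each variable.

Divide the $\Lambda$ variables into $c$ {\em cells} of $g$ variables, and the cells into $b$ {\em blocks} of $r$ cells. Write $x_\kappa\in\F^g$ for the $\kappa$-th cell of $x$. Fix a query $(i,x),(j,y)$. For $p\in\F^c$, define $z(p)\in\F^\Lambda$ by
\[
z(p)_\kappa=(1-p_\kappa)x_\kappa+p_\kappa y_\kappa~,
\]
so that $z(\mathbf0)=x$ and $z(\mathbf1)=y$. Below, vectors in $\F^c$ are multiplied and divided coordinate by coordinate.

\medskip\noindent{\bf Local decoding.}
Let $\mathcal T$ be the set of vectors in $(\F\setminus\{0\})^c$ that are constant on every block. By the choice of $r$,
\begin{equation}\label{eq:T}
|\mathcal T|^2\le q^{2b}\le2^{c/16}~.
\end{equation}
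Let $f$ be one of our polynomials and let $p,\alpha\in\F^c$. As a function of the $b$ block values of $s$, the expression $f(z(p+s\alpha))$ is a polynomial of degree at most $rg(h-1)\le q-2$ in each value. Applying \eqref{eq:line} once per block gives
\[
f(z(p))=(-1)^b\sum_{s\in\mathcal T}f(z(p+s\alpha))~.
\]
For the piece $\pi=(\alpha,\beta,\sigma)$, use this identity on $A_\pi$ with $p=\mathbf 0$ and direction $\alpha$, and on $B_\pi$ with $p=\mathbf1$ and direction $\beta$. The two signs cancel, and we get
\begin{equation}\label{eq:decoded}
\ip{A(i,x)}{B(j,y)}=\sum_{s,t\in\mathcal T}\ \sum_{\pi=(\alpha,\beta,\sigma)}\ip{A_\pi(i,z(s\alpha))}{B_\pi(j,z(\mathbf1+t\beta))}~.
\end{equation}

\medskip\noindent{\bf Aggregation.}
For a pair $\mathbf p=(p^0,p^1)\in\F^c\times\F^c$ and a word $\sigma\in\{0,1\}^c$, let $\mathbf p^\sigma\in\F^c$ be the vector whose $\kappa$-th coordinate is $p^{\sigma_\kappa}_\kappa$. Let $\bar\sigma$ be the complement of $\sigma$. For fixed $s,t,\sigma$, the map
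\[
\mathbf p\ \longmapsto\ (\alpha,\beta)=\big(\mathbf p^\sigma/s,\ (\mathbf p^{\bar\sigma}-\mathbf1)/t\big)
\]
is a bijection of $\F^c\times\F^c$. Given $s,t,\mathbf p$ and $\sigma\in\mathcal C$, let $\pi=(\alpha,\beta,\sigma)$ be the piece obtained in this way, and set
\[
\mathbf a_\sigma=A_\pi(i,z(\mathbf p^\sigma))~,\qquad\mathbf b_\sigma=B_\pi(j,z(\mathbf p^{\bar\sigma}))~.
\]
The right-hand side of \eqref{eq:decoded} is then $\sum_{s,t,\mathbf p}\sum_{\sigma}\ip{\mathbf a_\sigma}{\mathbf b_\sigma}$. Therefore
\begin{equation}\label{eq:main}
\ip{A(i,x)}{B(j,y)}=\sum_{s,t,\mathbf p}\Big\langle\sum_{\sigma\in\mathcal C}\mathbf a_\sigma,\sum_{\sigma\in\mathcal C}\mathbf b_\sigma\Big\rangle\ -\ \sum_{s,t,\mathbf p}\ \sum_{\sigma\ne\sigma'}\ip{\mathbf a_\sigma}{\mathbf b_{\sigma'}}~.
\end{equation}

The vector $\sum_\sigma\mathbf a_\sigma$ depends on $(i,x,y,s,t,\mathbf p)$ and not on $j$. Likewise $\sum_\sigma\mathbf b_\sigma$ does not depend on $i$. The table stores all of these vectors. By \eqref{eq:T}, the number of multiplications in the first sum of \eqref{eq:main} is
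\[
|\mathcal T|^2q^{2c}\cdot\frac dU=\frac{|\mathcal T|^2}{2^{c/8}}\cdot d\le2^{-c/16}d~.
\]

\medskip\noindent{\bf Cross terms.}
For distinct $\sigma,\sigma'\in\mathcal C$, fix a set $D(\sigma,\sigma')$ of exactly $c/4$ positions at which they differ. At each such position $\sigma$ agrees with the complement of $\sigma'$. Hence the points at which $\mathbf a_\sigma$ and $\mathbf b_{\sigma'}$ are evaluated coincide on all cells of $D(\sigma,\sigma')$.

Create one child for every two pieces $\pi,\pi'$ with distinct codewords $\sigma,\sigma'$, and every assignment $\zeta$ to the $\Lambda/4$ variables in the cells of $D(\sigma,\sigma')$. Its lists consist of the vectors $A_\pi(i,z)$ and the vectors $B_{\pi'}(j,z)$, for $i,j\in[N']$ and all $z\in\F^\Lambda$ that extend $\zeta$. These children do not depend on the query, and their number and parameters are as claimed. Each term in the second sum of \eqref{eq:main} is a single query to a child. The number of terms is at most
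\[
|\mathcal T|^2q^{2c}|\mathcal C|^2\le2^{c/16}\cdot U\cdot2^{c/8}\le2^{c/4}U~.
\]
Each address used in \eqref{eq:main} is computed in time $O(\Lambda)$, which gives the query bound.

\medskip\noindent{\bf Construction time.}
Interpolating one variable at a time, we tabulate all the polynomials in time $O(\Lambda N'q^\Lambda d)$. The table takes $O(N'h^{2\Lambda}|\mathcal T|^2d)$ additions, and the children have $O(UN'q^\Lambda d)$ entries in total. Since $h\le q$, $N'\le N$ and $|\mathcal T|^2\le U$, the claimed bound follows.
\end{proof}

\subsection{A Hierarchy of Instances}

Each step multiplies the total dimension of the pending queries by at most $2^{c/4}$. To pay for this, we let $c$ grow geometrically with the depth.

\begin{proof}[Proof of Theorem~\ref{thm:ip}]
Let $L=\lceil21/\epsilon\rceil$. Choose a prime $q$ with $\log q=O(L^2)$ that is large enough for
\[
r\cdot5^{L+1}\cdot q^{1-1/L}\le q-2~,\qquad\text{where }r=32\lceil\log_2q\rceil~,
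\]
and let $h=\lceil q^{1-1/L}\rceil$. For a positive integer $b_0$ and $0\le l<L$, set
\[
b_l=5^lb_0~,\qquad g_l=5^{L+1-l}~,\qquad c_l=rb_l~,\qquad U_l=q^{2c_l}2^{c_l/8}~.
\]
Then $rg_l(h-1)\le q-2$, and $\Lambda=g_lc_l=5^{L+1}c_0$ is the same for all $l$. Put $Q=q^{\Lambda/4}$, and take the least $b_0$ for which $Q^L\ge N$. Increasing $b_0$ by one multiplies $Q$ by a constant, so $Q=O(N^{1/L})$ and $\Lambda=O(\log Q)$. We will use the bound
\begin{equation}\label{eq:prod}
\prod_{l<L}2^{c_l/4}U_l\le q^{3\sum_{l<L}c_l}\le q^{3\cdot5^Lc_0/4}\le Q~.
\end{equation}

Pad the dimension to a multiple $d_0\le d+Q$ of $\prod_{l<L}U_l$. The given instance has depth $0$. To every instance of depth $l<L$ apply Lemma~\ref{lem:step} with $b_l,g_l,h$. For every instance of depth $L$, store the answers to all queries.

\medskip\noindent{\bf Size.}
We claim that the lists at depth $l$ have length at most
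\[
N_l=Q^{L+4-l}\cdot(2Q^{4/L})^l~.
\]
This holds for $l=0$. Since $N_l\ge Q^4\ge h^\Lambda\ge Q^{4-4/L}$, we have $\lceil N_l/h^\Lambda\rceil Q^3\le2N_lQ^{4/L-1}=N_{l+1}$, and the claim follows by induction. In particular $N_l=O(Q^{L+8-l})$.

By \eqref{eq:prod} there are at most $Q^{l+2}$ instances of depth $l$, so together they have $O(Q^{L+10})$ vectors. Lemma~\ref{lem:step} spends time $O(\Lambda Q^9d_0)$ per vector. The answers at depth $L$ take time $O(Q^{L+2}\cdot Q^{16}d_0)$. The total time, and hence the space, is
\[
O(\Lambda Q^{L+19}d_0)=O(Q^{L+21}d)=O(N^{1+\epsilon}d)~.
\]

\medskip\noindent{\bf Query time.}
One query generates at most $\prod_{j<l}2^{c_j/4}U_j\le Q$ queries of depth $l$, each of dimension $d_0/\prod_{j<l}U_j$. Since $\sum_{j<l}c_j=(c_l-c_0)/4$, the time spent at depth $l<L$ is
\[
O\Big(\Lambda\cdot\big(2^{(c_l-c_0)/16}\cdot2^{-c_l/16}d_0+Q\big)\Big)=O\big(\Lambda\cdot(2^{-c_0/16}d+Q)\big)~.
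\]
The lookups at depth $L$ take time $O(\Lambda Q)$. Finally, $Q^L\ge N$ means that $2^{c_0/16}\ge N^{2\delta_0}$ for $\delta_0=(8L\cdot5^{L+1}\log_2q)^{-1}$. The query time is therefore $O(dN^{-\delta_0}+N^\epsilon)$.
\end{proof}

\begin{corollary}\label{cor:sets}
Two lists of at most $N$ subsets of $[k]$ can be preprocessed in time $O(N^{1+\epsilon}k\log N)$, so that two given sets, one from each list, can be tested for intersection in time $O((kN^{-\delta_0}+N^\epsilon)\log N)$. Disjoint sets are never declared intersecting, and with probability at least $9/10$ all answers are correct.
\end{corollary}

\begin{proof}
Choose $\lambda\in\F^k$ uniformly at random, and use Theorem~\ref{thm:ip} to evaluate $\sum_{i\in X\cap Y}\lambda_i$ for the queried sets $X,Y$. The sum is $0$ if the sets are disjoint, and is uniform in $\F$ otherwise. Repeat this $\lceil2\log_2N\rceil+4$ times independently, and declare an intersection if any sum is nonzero. A union bound over the $N^2$ pairs completes the proof.
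\end{proof}

\section{Exact Path-Reporting Distance Oracle}\label{sec:exact}

We first build an index that supports a pruned version of Dijkstra's algorithm. We then analyze this search, and use it to construct the PRDO.

Fix $\epsilon$, let $\delta_0$ be the constant of Theorem~\ref{thm:ip} for $\epsilon/16$, and set
\[
k=\lceil m^{\epsilon/4}\rceil~,\qquad\gamma=\tfrac13\min\{\delta_0,\epsilon/8\}~.
\]

\subsection{Pruning via Landmarks}

\begin{definition}
For $v\in V$ and an integer $\Delta\ge0$, let $\Far(v,\Delta)=\{s\in V: d(s,v)>\Delta\}$. Let $\Far^+(v,\Delta)$ contain, in addition, every $s$ with $d(s,v)=\Delta$ whose shortest path to $v$ is unique. Sets of these two forms are the {\em far sets} of $v$.
\end{definition}

The far sets of $v$ form a chain under inclusion, so at most $n+1$ of them are distinct.

A {\em basic index} is built as follows. Sample landmarks $\ell_1,\dots,\ell_k$ independently from $\mu$. For each landmark store a shortest path tree, the distances to all vertices, and a flag at each vertex telling whether its shortest path from the landmark is unique. For $x\in V$, a number $t$ and a far set $S$, define
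\[
X(x,t)=\{i\in[k]:d(\ell_i,x)\le t\}~,\qquad Y(S)=\{i\in[k]:\ell_i\in S\}~.
\]
At every vertex, sort the landmarks by their distance to it. Among landmarks at equal distance, place those with a unique shortest path last. Each $X(x,t)$ is a prefix of the order at $x$, and if $S$ is a far set of $v$, then $Y(S)$ is a suffix of the order at $v$. So there are at most $N=m(k+1)\le m^2$ sets of either kind, and each is located by binary search.

Apply Corollary~\ref{cor:sets}, with $\epsilon/16$, to these two lists. The basic index is built in time $\tilde O(mk+N^{1+\epsilon/16}k)=\tilde O(m^{1+5\epsilon/8})$. One intersection test takes time
\begin{equation}\label{eq:test}
O\big((km^{-\delta_0}+m^{\epsilon/8})\log m\big)=O(km^{-2\gamma})~.
\end{equation}

Given a source $u$ and a far set $S$, the {\em pruned search} runs Dijkstra's algorithm from $u$ until its queue is empty, with one change. When a vertex $x$ is extracted with key $t(x)$, the search tests $X(x,t(x))$ against $Y(S)$. If they are declared intersecting, $x$ is {\em discarded}. Otherwise $x$ is {\em scanned}, that is, its outgoing edges are relaxed. Keys and parent pointers are held in a balanced search tree, so nothing of size $n$ is initialized. Every key is the weight of an actual path from $u$, which can be recovered from the parent pointers.

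The {\em landmark index} consists of $\lceil6\log_2m\rceil$ independent basic indices. The procedure $\Search(u,S)$ runs their pruned searches in lock-step. As soon as one finishes, it returns the vertices which that search extracted, with their keys and parents.

\subsection{Analysis of the Search}

\begin{lemma}\label{lem:correct}
Let $S$ be a far set of $v$, and let $P$ be a shortest path from $u$ to $v$. Then $\Search(u,S)$ returns a vertex $x$ of $P$ with key $d(u,x)$, such that either $x=v$, or some landmark $\ell\in S$ satisfies
\[
d(\ell,x)+d(x,v)\le d(u,v)~.
\]
In particular, if $S=\Far(v,\Delta)$ and $d(u,v)\le\Delta$, then $v$ is returned with key $d(u,v)$.
\end{lemma}

\begin{proof}
Let $x$ be the first vertex of $P$ that is not scanned, or $x=v$ if all are scanned. By induction along $P$, every vertex up to and including $x$ is extracted with its true distance from $u$ as its key. If $x\ne v$, then $x$ is discarded. A declared intersection is always real, so some landmark $\ell\in S$ has $d(\ell,x)\le d(u,x)$. Adding $d(x,v)$ gives the inequality. In the last case of the lemma, this inequality would imply $d(\ell,v)\le\Delta$, which contradicts $\ell\in S$.
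\end{proof}

\begin{lemma}\label{lem:time}
Let $\tau(u,S)$ be the running time of $\Search(u,S)$. With probability at least $1-m^{-3}$, every far set $S$ of every vertex satisfies
\[
\sum_{u\in S}\mu(u)\cdot\tau(u,S)=O(m^{1-\gamma})~.
\]
\end{lemma}

\begin{proof}
Fix $S$ and one basic index. Say that $u$ {\em wins} $x$ if $u\in S$ and $d(u,x)<d(\ell_i,x)$ for every $i$ with $\ell_i\in S$. Let $Z(u)$ be the sum of the out-degrees of the vertices that $u$ wins.

We use the symmetry argument of \cite{EIX22}. If $u$ is drawn from $\mu$, then $u,\ell_1,\dots,\ell_k$ are independent and identically distributed. At most one of these $k+1$ samples lies in $S$ and is strictly closer to $x$ than all the other samples in $S$. So $u$ wins $x$ with probability at most $1/(k+1)$, and
\[
\mathbb E\Big[\sum_{u\in S}\mu(u)Z(u)\Big]\le\frac m{k+1}~.
\]
By Markov's inequality and Corollary~\ref{cor:sets}, with probability at least $1/2$ we have both that $\sum_{u\in S}\mu(u)Z(u)\le4m/k$ and that all intersection tests are correct. Call the basic index {\em good for $S$} in this case.

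Suppose that it is good for $S$, and let $u\in S$. If the search from $u$ scans $x$, then $d(u,x)\le t(x)<d(\ell_i,x)$ for all $\ell_i\in S$, so $u$ wins $x$. The search therefore relaxes at most $Z(u)$ edges and extracts at most $Z(u)+1$ vertices. By \eqref{eq:test}, its running time, summed over $u\in S$ with weights $\mu(u)$, is
\[
O\big((1+m/k)\cdot km^{-2\gamma}\big)=O(m^{1-2\gamma})~.
\]
The lock-step execution costs a further factor of $O(\log m)$. There are at most $n(n+1)$ far sets, and each has no good basic index with probability at most $m^{-6}$. The lemma follows by a union bound.
\end{proof}

\subsection{A PRDO for Small Distances}

Lemma~\ref{lem:time} concerns a far set that does not depend on the source, whereas the relevant threshold is $\Delta=d(u,v)$. We will simply sum over all possible thresholds. This is where the bound on the distance is used.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
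Set
\[
H=\lceil m^{\gamma/6}\rceil~,\qquad W=\lceil2H^2\ln m\rceil~,\qquad M=(H+1)W+1~.
\]

\medskip\noindent{\bf Perturbing the weights.}
Draw $\rho$ as in Lemma~\ref{lem:isolation} with $p=H^{-2}$, and let
\[
w'(e)=M\cdot w(e)-\min\{\rho(e),W\}~.
\]
These weights are positive integers. Write $d'$ for the distances they define. Every path has $|P|\le w(P)$, so $(M-W)w(P)\le w'(P)\le M\cdot w(P)$. Also $(M-W)(j+1)>Mj$ for all $j\le H$. It follows that $d(s,v)\le H$ if and only if $d'(s,v)\le HM$. In that case, the $w'$-shortest paths from $s$ to $v$ are exactly those $w$-shortest paths that maximize $\sum_{e\in P}\min\{\rho(e),W\}$.

Call $s$ {\em ambiguous} for $v$ if $d(s,v)\le H$ and there is more than one $w'$-shortest path from $s$ to $v$. Some $\rho(e)$ exceeds $W$ with probability at most $m(1-p)^W\le1/m$. Applying Lemma~\ref{lem:isolation} to the $w$-shortest paths from $s$ to $v$, we see that $s$ is ambiguous with probability at most $1/H+1/m\le2/H$. Hence, with probability at least $1/2$, the sources that are ambiguous for $v$ have $\mu$-measure at most $4/H$.

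\medskip\noindent{\bf The oracle.}
The oracle stores the following.
\begin{enumerate}
\item The graph $G$ and a landmark index for the weights $w$.
\item $\lceil3\log_2m\rceil$ independent perturbations $w'$, each with a landmark index of its own.
\end{enumerate}
The time and space are $\tilde O(m^{1+5\epsilon/8})$. Given a query $(u,v)$, the oracle runs the following procedures in lock-step and returns the first answer produced.
\begin{enumerate}
\item[(a)] Dijkstra's algorithm in $G$.
\item[(b)] $\Search(u,\Far(v,n\cdot w_{\max}))$ for the weights $w$, where $w_{\max}$ is the largest weight. If $v$ is not returned, answer that there is no path.
\item[(c)] For each perturbation, the following procedure, in which far sets and distances refer to $w'$. {\em Mark} $v$. For each landmark $\ell$ with $d'(\ell,v)\le HM$, mark all vertices on the stored path from $\ell$ to $v$. For every marked vertex $x$ we now know $d'(x,v)$ and a path of this weight. Then, for $\Delta=0,1,\dots,HM$ in turn, run $\Search(u,\Far^+(v,\Delta))$. If it returns a marked vertex $x$ with $t(x)+d'(x,v)\le\Delta$, answer with the path found from $u$ to $x$, followed by the known path from $x$ to $v$.
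\end{enumerate}

\medskip\noindent{\bf Correctness.}
Procedure (a) always answers correctly, and an answer of (b) is correct by Lemma~\ref{lem:correct}. Procedure (c) cannot answer in a round $\Delta<d'(u,v)$, since its answer is a walk from $u$ to $v$ of $w'$-weight at most $\Delta$. In particular, it never answers when $d(u,v)>H$.

Suppose that $d(u,v)\le H$, and consider the round $\Delta=d'(u,v)\le HM$. Let $x$ be the vertex given by Lemma~\ref{lem:correct}, so that $t(x)+d'(x,v)=\Delta$. We claim that $x$ is marked. This is clear if $x=v$. Otherwise there is a landmark $\ell\in\Far^+(v,\Delta)$ with
\[
\Delta\le d'(\ell,v)\le d'(\ell,x)+d'(x,v)\le\Delta~.
\]
Thus $d'(\ell,v)=\Delta$, and $x$ lies on a shortest path from $\ell$ to $v$. By the definition of $\Far^+$ this path is unique, so it is the stored one, and $x$ is marked. Hence (c) answers in this round. Its answer is a $w'$-shortest path, and therefore also a $w$-shortest path.

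\medskip\noindent{\bf Query time.}
With probability $1-O(m^{-2})$, the conclusion of Lemma~\ref{lem:time} holds for all the indices, and every $v$ has a perturbation whose ambiguous sources have measure at most $4/H$. Assume this, and fix $v$ and such a perturbation. We bound $\sum_u\mu(u)T(u,v)$ over three groups of sources.

The sources with $d(u,v)=\infty$ form exactly the far set used in (b). By Lemma~\ref{lem:time} they contribute $\tilde O(m^{1-\gamma})$.

Every ambiguous source is answered by (a) within time $\tilde O(m)$. These sources contribute $\tilde O(m/H)=\tilde O(m^{1-\gamma/6})$.

It remains to consider the sources $u$ with $d(u,v)\le H$ that are not ambiguous. Each marked path has at most $H$ edges, so marking takes time $\tilde O(kH)=O(\sqrt m)$. Procedure (c) executes only rounds $\Delta\le d'(u,v)$, and in each of them $u\in\Far^+(v,\Delta)$. By Lemma~\ref{lem:time}, the searches contribute
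\[
\tilde O\Bigg(\sum_{\Delta=0}^{HM}\ \sum_{u\in\Far^+(v,\Delta)}\mu(u)\cdot\tau\big(u,\Far^+(v,\Delta)\big)\Bigg)=\tilde O(H^4m^{1-\gamma})=\tilde O(m^{1-\gamma/3})~.
\]
The theorem follows with $\delta=\gamma/7$.
\end{proof}

\section{Distance Oracle for Arbitrary Distances}\label{sec:approx}

When the distances are large, there are too many thresholds to try all of them. We use a geometric sequence of thresholds instead, and stop every search after a fixed amount of time.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume that $u\ne v$. Let $\eta=1/\lceil m^{\gamma/8}\rceil$, and define
\[
\Delta_0=0~,\qquad\Delta_{j+1}=\lfloor(1+\eta)(\Delta_j+1)\rfloor~.
\]
Let $J$ be the first index with $\Delta_J\ge n\cdot w_{\max}$. Since $\Delta_{j+1}+1>(1+\eta)(\Delta_j+1)$, we have $J=\tilde O(m^{\gamma/8})$.

\medskip\noindent{\bf Estimating the distance.}
The oracle stores a landmark index for $G$. Given $(u,v)$, it runs $\Search(u,\Far(v,\Delta_j))$ for every $0\le j\le J$, and abandons each run after $m^{1-\gamma/2}$ steps. This takes time $\tilde O(m^{1-3\gamma/8})$. Call $j$ {\em certified} if its run finishes and does not return $v$ with a key of at most $\Delta_j$. Let $j$ be the largest certified index, or $0$ if there is none. The oracle outputs $\hat d(u,v)=\Delta_{j+1}$ if $j<J$, and $\hat d(u,v)=\infty$ if $j=J$.

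Let $j^*$ be the largest index with $d(u,v)>\Delta_{j^*}$. By Lemma~\ref{lem:correct}, no index above $j^*$ is certified. Suppose that the run for $j^*$ finishes. Keys are weights of actual paths, so $j^*$ is certified and $j=j^*$. If $j^*=J$, then $d(u,v)=\infty$ and the output is correct. Otherwise
\[
\Delta_{j^*}+1\le d(u,v)\le\Delta_{j^*+1}\le(1+\eta)(\Delta_{j^*}+1)~,
\]
so the stretch is at most $1+\eta$.

The estimate can therefore fail only if, for some $j$, we have $u\in\Far(v,\Delta_j)$ and the $j$-th run is abandoned. By Lemma~\ref{lem:time} and Markov's inequality, for every $v$ the $\mu$-measure of such sources is at most
\[
(J+1)\cdot\frac{O(m^{1-\gamma})}{m^{1-\gamma/2}}=\tilde O(m^{-3\gamma/8})~.
\]

\medskip\noindent{\bf Reporting a path.}
Let $\delta_1$ be the constant of Theorem~\ref{thm:exact}, and let $h=\lceil m^{\delta_1/3}\rceil$. For each of the $O(\log m)$ powers of two $D\le2n\cdot w_{\max}$, store the PRDO of Theorem~\ref{thm:exact} for the weights
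\[
w_D(e)=\lceil2h^2w(e)/D\rceil~,
\]
and write $d_D$ for the corresponding distances. Given $(u,v)$, query each of these PRDOs for at most $m^{1-\delta_1/2}$ steps, and report the path of least $w$-weight among those obtained.

Suppose that some shortest path from $u$ to $v$ has at most $h$ edges, and take $D$ with $D/2<d(u,v)\le D$. Then
\[
d_D(u,v)\le\frac{2h^2d(u,v)}D+h\le3h^2\le m^{\delta_1}~.
\]
A $w_D$-shortest path thus has $w$-weight at most
\[
\frac D{2h^2}\cdot d_D(u,v)\le d(u,v)+\frac D{2h}\le\Big(1+\frac1h\Big)d(u,v)~.
\]
By Theorem~\ref{thm:exact} and Markov's inequality, for every $v$ and $D$, the sources with $d_D(u,v)\le m^{\delta_1}$ whose query is abandoned have measure $O(m^{-\delta_1/2})$.

Altogether, the query time is $\tilde O(m^{1-3\gamma/8}+m^{1-\delta_1/2})$, and for every $v$ the exceptional sources have measure $\tilde O(m^{-3\gamma/8}+m^{-\delta_1/2})$. By the proof of Theorem~\ref{thm:exact}, the construction takes time $\tilde O(m^{1+5\epsilon/8})$, and it fails with probability $\tilde O(m^{-2})$. The theorem follows with $\delta=\min\{\gamma/8,\delta_1/3\}$.
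\end{proof}

\begin{thebibliography}{AGJL23}
\small

\bibitem[AGH11]{AGH11}
R.~Agarwal, P.~B.~Godfrey and S.~Har-Peled. Approximate distance queries and compact routing in sparse graphs. In {\em INFOCOM}, 2011.

\bibitem[AGJL23]{AGJL23}
N.~Alon, A.~Gr{\o}nlund, S.~F.~J{\o}rgensen and K.~G.~Larsen. Sublinear time shortest path in expander graphs. arXiv:2307.06113, 2023.

\bibitem[AHR+19]{AHR19}
B.~Ancona, M.~Henzinger, L.~Roditty, V.~Vassilevska Williams and N.~Wein. Algorithms and hardness for diameter in dynamic graphs. In {\em ICALP}, 2019.

\bibitem[AV26]{AV26}
J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem[BCC+24]{BCC24}
D.~Bil\`o, S.~Chechik, K.~Choudhary, S.~Cohen, T.~Friedrich and M.~Schirneck. Improved distance (sensitivity) oracles with subquadratic space. In {\em FOCS}, 2024.

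\bibitem[BDG+16]{BDG16}
H.~Bast, D.~Delling, A.~Goldberg, M.~M\"uller-Hannemann, T.~Pajor, P.~Sanders, D.~Wagner and R.~F.~Werneck. Route planning in transportation networks. In {\em Algorithm Engineering}, Springer, 2016. arXiv:1504.05140.

\bibitem[BF90]{BF90}
D.~Beaver and J.~Feigenbaum. Hiding instances in multioracle queries. In {\em STACS}, 1990.

\bibitem[CZ24]{CZ24}
S.~Chechik and T.~Zhang. Path-reporting distance oracles with logarithmic stretch and linear size. In {\em ICALP}, 2024.

\bibitem[EIX22]{EIX22}
T.~Eden, P.~Indyk and H.~Xu. Embeddings and labeling schemes for $A^*$. In {\em ITCS}, 2022. arXiv:2111.10041.

\bibitem[EP16]{EP16}
M.~Elkin and S.~Pettie. A linear-size logarithmic stretch path-reporting distance oracle for general graphs. {\em ACM Transactions on Algorithms}, 12(4), 2016.

\bibitem[ES23]{ES23}
M.~Elkin and I.~Shabat. Path-reporting distance oracles with logarithmic stretch and size $O(n\log\log n)$. In {\em FOCS}, 2023.

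\bibitem[GH05]{GH05}
A.~V.~Goldberg and C.~Harrelson. Computing the shortest path: $A^*$ search meets graph theory. In {\em SODA}, 2005.

\bibitem[KL26]{KL26}
S.~R.~Karingula and S.~Lovett. A simplified proof of polynomial improvements for 3SUM and APSP. arXiv:2610.15663, 2026.

\bibitem[KSW09]{KSW09}
J.~Kleinberg, A.~Slivkins and T.~Wexler. Triangulation and embedding using small sets of beacons. {\em Journal of the ACM}, 56(6), 2009.

\bibitem[LVW18]{LVW18}
A.~Lincoln, V.~Vassilevska Williams and R.~Williams. Tight hardness for shortest cycles and paths in sparse graphs. In {\em SODA}, 2018.

\bibitem[Maj26]{Maj26}
R.~Majdoddin. Thin matrix products up to $D\le N^{0.172}$ and lossless reductions for 3SUM, Exact Triangle and APSP, with 3SUM over abelian groups and a dichotomy for coordinatewise problems. arXiv:2610.17420, 2026.

\bibitem[MVV87]{MVV87}
K.~Mulmuley, U.~V.~Vazirani and V.~V.~Vazirani. Matching is as easy as matrix inversion. {\em Combinatorica}, 7(1), 1987.

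\bibitem[NS24]{NS24}
O.~Neiman and I.~Shabat. Path-reporting distance oracles with linear size. In {\em SWAT}, 2024. arXiv:2405.14254.

\bibitem[Pan80]{Pan80}
V.~Ya.~Pan. New fast algorithms for matrix operations. {\em SIAM Journal on Computing}, 9(2), 1980.

\bibitem[PR13]{PR13}
E.~Porat and L.~Roditty. Preprocess, set, query! {\em Algorithmica}, 67(4), 2013.

\bibitem[Sch81]{Sch81}
A.~Sch\"onhage. Partial and total matrix multiplication. {\em SIAM Journal on Computing}, 10(3), 1981.

\bibitem[Ta15]{Ta15}
N.~Ta-Shma. A simple proof of the Isolation Lemma. ECCC report TR15-080, 2015.

\bibitem[TZ05]{TZ05}
M.~Thorup and U.~Zwick. Approximate distance oracles. {\em Journal of the ACM}, 52(1), 2005.

\end{thebibliography}

\end{document}
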